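# Eliminating the vines below index 5 by hand

Claude

*Autonomous unpublished manuscript*

**Abstract** We give a computer-free proof of the theorem of Penneys and Tener that only seven translates of their 38 vines are principal graphs with index in $(4,5)$. Elementary estimates at the first branch point leave three infinite families and a few isolated graphs. The three families are eliminated by finding an explicit integer which must divide the global dimension. Only five polynomials, of degree at most 4, need to be tested for cyclotomicity.

## 1 Introduction

Subfactor planar algebras with index between 4 and 5 were classified in [MS10, MPPS10, IJMS11, PT10], continuing the work of [Haa94, Bis98, AH99, AY09, BMPS09]. The first three papers reduce the problem to 38 infinite families of finite graphs, the *vines* of [PT10, Table A]. The fourth proves the following. The names of the graphs are explained in Subsection 2.1.

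**Theorem 1.1** (Theorem 1.3 of [PT10]) *If the translate by $j$ of one of the 38 vines is the principal graph of a subfactor with index in $(4,5)$, then the vine and $j$ appear in the table below. All seven of these graphs are realized.*

| Vine | Translates | Graphs | Constructed in |
|---|---|---|---|
| 4 | $j=0$ | $S(1,2,2,2)$ | [Izu01] |
| 7 | $j=0,4$ | $H'_4,\ H'_8$ | [AH99], [BMPS09] |
| 9 | $j=0,4$ | $H_4,\ H_8$ | [AH99], [BMPS09] |
| 21 | $j=2$ | $AH'$ | [AH99] |
| 25 | $j=2$ | $AH$ | [AH99] |

The proof in [PT10] rests on the results of Calegari-Morrison-Snyder [CMS10] about small cyclotomic integers. For each vine, a computer bounds the number of vertices by a constant between 70 and 333. It then tests the several thousand remaining graphs, and 28 survivors are examined separately. Calegari-Guo [CG15] sharpened the number theory, but their method also ends in a machine computation.

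We use none of this machinery. By working with the principal graph and its dual together, we can also avoid treating the vines one at a time, and prove a stronger statement.

**Theorem 1.2** *The principal graph of a finite depth subfactor with index in $(4,5)$ is one of the seven graphs above or the 3311 graph $S(1,1,3,3)$.*

Theorem 1.2 is known, as a consequence of all four papers. We do not reprove their results on infinite depth or uniqueness, and we quote the existence of the examples, as [PT10] does.

The main arithmetic tool is Ostrik's theorem that formal codegrees divide the global dimension [Ost13]. Formal codegrees were used against a single graph in [AMP15, §6.5]. Here they eliminate whole families: an integer which grows with the translation must divide a fixed cubic polynomial in the index. In particular, Proposition 3.1 is a short proof of the theorem of Asaeda-Yasuda [AY09].

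The local tools are versions of known ones. The relation between the branch matrix and rotation comes from [IJMS11, Sny12]. Lemma 3.3 is a form of the triple point obstructions of Ocneanu [Haa94], Jones [Jon03], Snyder [Sny12] and Penneys [Pen13]. The use of "doubly one-by-one" connection entries follows [MPPS10, AMP15]. Inequality (3.7), and the matrix decomposition behind it, are due to Schou [Sch90, Theorem 4.11]. The idea of excluding the hexagon by fusion rules is Bisch's [Bis98].

Section 2 fixes notation and collects these tools. Subsection 3.1 eliminates the three infinite families. Subsections 3.2 and 3.3 treat triple points, Subsection 3.4 treats quadruple points, and Subsection 3.5 proves the two theorems. The five polynomials are in Table A.

## 2 Background

### 2.1 Vines and weights

Graphs are rooted at $*$, and translating by $j$ lengthens the initial path by $j$ edges. A *child* of a vertex is a neighbor of greater depth. The *spider* $S(a_1,\dots,a_m)$ consists of legs of lengths $a_i$ joined at one vertex, and is rooted at the tip of a longest leg. Put $H_n=S(3,3,n-1)$. Each of the following graphs begins with a path from $*$ to a vertex $V$ at depth $n-1$.

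- In $H'_n$, the vertex $V$ has a univalent child, and a child with two univalent children.
- In $AH$, we have $n=6$, and $V$ carries a leg of length 5 and a path of length 2 whose end has two univalent children.
- In $AH'$, we have $n=6$, and $V$ has a univalent child, and a child carrying legs of lengths 1 and 3.
- In the *diamond* $\Diamond_n$, a 4-cycle is attached at $V$.

Fix a finite depth subfactor with index $x=\delta^2\in(4,5)$ and principal graphs $\Gamma_\pm$. Write
$$\beta=x-2,\qquad \delta=\nu+\nu^{-1}\ \ (\nu>1),\qquad [k]=\frac{\nu^k-\nu^{-k}}{\nu-\nu^{-1}}.$$
A vertex $Y$ is a simple bimodule, with dimension $d(Y)$ and dual $\bar Y$. Its neighbors are the summands of $YX$, where $X$ denotes the generating bimodule or its dual, whichever fits.

We use the following standard facts [Jon83, EK98]. Both graphs have norm $\delta$, and they have equally many loops of each length at $*$. The Galois conjugates of $x$ lie in $(0,x]$. Each $d(Y)$ is an algebraic integer, and has the form $2\cos(\pi/k)$, $k\ge3$, if it is less than 2. Since $2<\delta<\sqrt5$, there are no multiple edges and $*$ is univalent.

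If we identify the odd vertices of $\Gamma_+$ and $\Gamma_-$ by duality, then Frobenius reciprocity and the biunitarity of the connection give three rules [EK98]. Here $E\in\Gamma_+$ and $E'\in\Gamma_-$ are even, and $Y,Z$ are odd.

- **(A1)** $E$ and $E'$ have as many common neighbors as $\bar E$ and $\bar E'$.
- **(A2)** The number of even vertices adjacent to $Y$ whose duals are adjacent to $Z$ is the same on both graphs.
- **(A3)** Suppose $Y$ is adjacent to $E,E'$ and $Z$ is adjacent to $\bar E,\bar E'$. If the counts in (A1) and (A2) both equal 1, then $d(E)d(E')=d(Y)d(Z)$.

In (A3), a connection entry and its renormalization are both $1\times1$ unitaries, so the renormalization factor is 1.

On either graph, let $V$ be the first branch point. It has depth $n-1$ and dimension $[n]$. Its children are $P_1,\dots,P_m$ on $\Gamma_+$ and $P'_1,\dots,P'_m$ on $\Gamma_-$.

**Lemma 2.1** (From [MS10]) *We have $n\ge3$.*

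**Proof** Suppose $n=2$. The vertices at depth 2 have total dimension $x-1<4$. If some are invertible, they generate a group of order $h\in\{2,3,4\}$ and give an intermediate subfactor. But $x/h$ is not an allowed index.

So there are two such vertices $Y,Z$, with $d=d(Y)\le d(Z)$ and $\sqrt2\le d<2$. Since $YX$ is reducible, $\bar YY-1$ contains $Y$ or $Z$. It equals one of them, because $d^2-1<d+1$. This forces $d=(1+\sqrt5)/2$, or $d=\sqrt3$ and $x=3+\sqrt3$. In both cases $YX-X$ has a forbidden dimension $(d-1)\delta<2$. □

Put $t=[n+2]/[n]$. This decreases with $n$, and
$$\nu^2<t<\tfrac{11}4,\qquad t\le\beta-\beta^{-1}<\tfrac83\ \text{ if } n\ge4,\qquad \Delta:=t^2-\beta t+1=x/[n]^2. \tag{2.1}$$

**Definition 2.2** *The weight of a vertex $Y$ is $w(Y)=d(Y)/[n]$ if $Y$ has the parity of $V$, and $w(Y)=\delta d(Y)/[n]$ otherwise.*

The weights of the neighbors of $Y$ add up to $xw(Y)$ in the first case, and to $w(Y)$ in the second. The weights at depth $n$ add up to $t+1<15/4$. We write $p,q,a,\dots$ for the weights of $P,Q,A,\dots$.

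**Lemma 2.3**

(1) *A neighbor $Z$ of $Y$ has weight at least $w(Y)$ if $Y$ has the parity of $V$, and at least $w(Y)/x$ otherwise. Equality holds if $Z$ is univalent. If it is not, the bound improves by a factor $x/(x-1)>5/4$.*

(2) *A vertex at depth $n$ with at least $1,2,3,4$ children has weight greater than $5/4,\ 5/3,\ 5/2,\ 5$ respectively. If it has two children which are not univalent, its weight exceeds 2.*

(3) *We have $m\in\{2,3\}$. If two vertices at depth $n$ share a child, then their graph is $\Diamond_n$.*

**Proof** (1) The dimensions of the neighbors of $Z$ add up to $\delta d(Z)$, and each is at least $d(Z)/\delta$.

(2) With $j$ children, (1) gives $p\ge1+jp/x$. In the last case it gives $p\ge1+2p/(x-1)$.

(3) Each weight at depth $n$ is at least 1, so $m\le3$. Let $P,Q$ share a child $A$, and put $s=p+q$. Then $xa\ge s\ge2+2a$, so $s>10/3$ and $m=2$. If $A$ has a third neighbor, then $(x-1)a\ge s$, so $s>4$. If $P$ or $Q$ has another child, then $s>\frac94(1+a)>\frac94(1+s/5)$, so again $s>4$. Both contradict $s<15/4$. □

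### 2.2 Background on the branch matrix

Let $\ell_{ij}$ be the number of common summands of $P_iX$ and $XP'_j$ other than $V$. We say that these summands *link* $P_i$ and $P'_j$, and put $L=(\ell_{ij})$. Passing to the dual subfactor transposes $L$, by Frobenius reciprocity.

Suppose neither graph is a diamond. Then each vertex of $\Gamma_+$ at depth $n+1$ links exactly one pair. Thus row $i$ of $L$ counts the children of $P_i$, and column $j$ counts the children of $\bar P'_j$.

Regard the $P_i$ and $P'_j$ as projections in the $n$-box spaces of the planar algebra. The one-click rotation $\mathcal F$ is unitary, it satisfies $\mathcal F(y)^*=\mathcal F^{-1}(y^*)$, and $\mathcal F^n$ takes each projection to its dual. Define
$$M_{ij}=\frac{\langle\mathcal F(P_i),P'_j\rangle}{\sqrt{d(P_i)d(P'_j)}},\qquad v_i=\sqrt{\frac{d(P_i)}{[n+1]}},\qquad v'_j=\sqrt{\frac{d(P'_j)}{[n+1]}}.$$

**Lemma 2.4**

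(1) *$M=\pm vv'^{\mathsf T}/[n]+T$, where $T$ kills $v'$ and maps $v'^\perp$ unitarily onto $v^\perp$.*

(2) *If $\ell_{ij}=0$, then $|M_{ij}|=\sqrt{d(P_i)d(P'_j)}/[n]$.*

(3) *If $n$ is odd and $P'_j=\bar P_j$ for all $j$, then $L$ and $M$ are symmetric.*

**Proof** (1) The $P_i$ span the direct sum of the line through the Jones-Wenzl projection $f^{(n)}=\sum P_i$ and the orthogonal complement of Temperley-Lieb. Rotation preserves this complement, and $\langle\mathcal F(f^{(n)}),f^{(n)}\rangle=\pm[n+1]/[n]$.

(2) Both partial traces of $P_i$ equal $(d(P_i)/[n])f^{(n-1)}$, and likewise for $P_j'$. Hence
$$\operatorname{Tr}\big((P_i\otimes1)(1\otimes P'_j)\big)=d(P_i)d(P'_j)/[n].$$
Bending one strand and normalizing gives isometries $u\colon V\to P_iX$ and $u'\colon V\to XP'_j$, and the scalar $u'^*u$ has modulus $|M_{ij}|$. If $V$ is the only common summand, the trace above equals $\operatorname{Tr}(uu^*u'u'^*)=[n]|M_{ij}|^2$.

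(3) For $L$, take duals. For $M$, taking adjoints and then applying $\mathcal F^{n+1}$ gives
$$\langle\mathcal FP_i,\mathcal F^nP_j\rangle=\langle\mathcal F^nP_j,\mathcal F^{-1}P_i\rangle=\langle\mathcal FP_j,\mathcal F^nP_i\rangle.\qquad\square$$

### 2.3 Background on formal codegrees

The even vertices of either graph $\Gamma$ form a basis of the fusion algebra of a fusion category. Its global dimension is $D=\sum d(Y)^2$, where the sum may be taken over either the even or the odd vertices. The coefficient of the unit is a trace on the fusion algebra. It has the form $\tau=\sum_R f_R^{-1}\operatorname{Tr}_R$, where $R$ runs over the irreducible representations. The numbers $f_R$ are the *formal codegrees*.

**Theorem 2.5** (From [ENO05, Corollary 8.54] and [Ost13, Corollary 2.14]) *The field $\mathbb Q(x)$ is abelian over $\mathbb Q$, and each $D/f_R$ is an algebraic integer.*

**Corollary 2.6** *Let $\lambda$ be an eigenvalue of $\Gamma^2$ acting on the even vertices. Then some $\lambda$-eigenvector $\xi$ has $\xi_*=1$. If $k_\lambda$ is the least value of $\|\xi\|^2$ for such $\xi$, then $D/k_\lambda$ is an algebraic integer.*

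**Proof** The operator $\Gamma^2$ is right multiplication by $X\bar X$. Its spectral projection is therefore right multiplication by a nonzero idempotent $\pi$. Since $\pi$ is the projection of the unit onto the eigenspace, $\tau(\pi)=\|\pi\|^2=1/k_\lambda>0$. Finally, $D\tau(\pi)=\sum_R\operatorname{rank}_R(\pi)D/f_R$. □

We compute $D$ on the vertices with the parity of $V$. Summing a geometric series gives
$$(x-4)\big([n]^2+[n-2]^2+\cdots\big)+n=\frac{[n+2]^2-[n]^2}{x}-1=\frac{\beta t-2}{\Delta}. \tag{2.2}$$
Each further vertex of this parity, of weight $a$, contributes $x(x-4)a^2/\Delta$ to $(x-4)D$.

By Kronecker's theorem, an algebraic integer with all its conjugates in $(-2,2)$ is conjugate to $2\cos(2\pi/h)$ for some $h\ge3$. We need the following special case, in which $h\le6$.

**Fact 2.7** *An algebraic integer whose conjugates all lie in $(-2,1]$, or all lie in $(-1.8,\sqrt2)$, is one of $0$, $\pm1$, $(-1\pm\sqrt5)/2$.*

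## 3 Obstructions

### 3.1 Three infinite families

**Proposition 3.1** *If $H'_n$ is a principal graph and $4\mid n$, then $n=4$ or $8$.*

**Proof** The only even null vector with $\xi_*=1$ has entries $\pm1$ on the initial path and on the univalent child of $V$, and is zero elsewhere. So $k=n/2+1$ divides $D$.

The two deepest vertices have weight $a$ with $xa=t=1+2a$. Thus $a=1/\beta$, $t=x/\beta$ and $\beta^2\Delta=-x^3+6x^2-8x+4$. Equation (2.2) becomes
$$x(x-2)(6-x)=\beta^2\Delta\,\big((x-4)D+2k\big).$$
Hence $y=x(x-2)(6-x)/k$ is an algebraic integer.

We have $x\ge\|H'_4\|^2=(5+\sqrt{13})/2>4.3$, and $\Delta>0$ gives $x<4.39$. The polynomial $z(z-2)(6-z)$ takes values in $(-5.1,\,16.893)$ on $[0,4.39]$, and in $(16.8,\,16.893)$ on $[4.3,4.39]$.

If $k\ge7$, all conjugates of $y-1$ therefore lie in $(-1.8,\sqrt2)$. So $y$ is $0$, $1$, $2$ or $(1\pm\sqrt5)/2$. No positive integer multiple of these lies in $(16.8,\,16.893)$. Thus $k\le6$. □

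The next two families have the same norms, as observed in [IJMS11, §4].

**Proposition 3.2** *No $\Diamond_n$ is a principal graph. If $S(1,1,n-1,n-1)$ is a principal graph and $n$ is even, then $n=4$.*

**Proof** For $\Diamond_n$ with $n$ even, $P_1-P_2$ spans the even null vectors. It vanishes at $*$, contrary to Corollary 2.6.

For $\Diamond_n$ with $n$ odd, the even null vector has $k=(n+3)/2$ entries $\pm1$, so $k\mid D$. The deepest vertex has weight $2/\beta$, and $t=(x+2)/\beta$. Equation (2.2) becomes
$$2x(6-x)=(4+4x-x^2)\big((x-4)D+2k\big).$$

For the spider, put $k=n/2+1$. An even null vector alternates in sign along each leg, and its four entries next to $V$ add up to zero. So
$$k_0=\frac n2+\frac1{1+1+2/n}=\frac{nk}{n+1}.$$
Since $n+1$ is coprime to $nk$, we get $2k\mid D$. Here $t=x/2$, and applying (2.2) to both long legs gives
$$4x(6-x)=(4+4x-x^2)\big((x-4)D+4k\big).$$

In both cases $y=2x(6-x)/k$ is an algebraic integer with all its conjugates in $(0,18/k]$, and $4+4x-x^2>0$. For $k=3$ we have $x=3+\sqrt3$. For $k>3$ we therefore have $3+\sqrt3<x<2+2\sqrt2$, so $11.3<ky<12$.

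If $k\ge6$, then $y\in\{1,2,3,(3\pm\sqrt5)/2\}$ by Fact 2.7, and the last two values require $k=6$. None satisfies $11.3<ky<12$. If $k=5$, then $y/2$ is an algebraic integer with all its conjugates in $(0,2)$. So $y=2$, which also fails. Table A excludes $k=4$.

Finally, $\Diamond_3$ has $d(P_1)^2=(9+5\sqrt3)/2$, which is not an algebraic integer. □

From now on, neither graph is a diamond.

### 3.2 Triple points

Let $m=2$. Call the vertices at depth $n$ $P,Q$ and $P',Q'$, in either order, and put $\rho=\sqrt{qq'/pp'}$.

**Lemma 3.3** *If $P$ and $P'$ are not linked, then*
$$\big|1+\sigma\rho[n]\big|=[n+1] \tag{3.1}$$
*for some $\sigma$ with $|\sigma|=1$. In particular $\rho\ge([n+1]-1)/[n]>1$. If $n$ is even, then $\sigma^n=1$ and $P,Q,P',Q'$ are self-dual.*

**Proof** The complements of Temperley-Lieb are spanned by self-adjoint unit vectors $S$ and $S'$, with coordinates $(v_2,-v_1)$ and $(v'_2,-v'_1)$. Write $\mathcal FS=\sigma S'$. Then $M_{11}=\pm v_1v'_1/[n]+\sigma v_2v'_2$, so Lemma 2.4(2) gives (3.1), after changing the sign of $S'$ if necessary.

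Taking adjoints gives $\mathcal FS'=\sigma S$. So for even $n$, the map $\mathcal F^n$ acts on both $S$ and $S'$ by $\sigma^n$. Since $\rho>1$, on one graph the two vertices have different dimensions, and are therefore self-dual. Hence $\sigma^n=1$, and the other two vertices are self-dual as well. □

**Proposition 3.4** *The matrix $L$ has a zero row or a zero column.*

**Proof** Suppose not. Exchanging both pairs of labels inverts $\rho$, so by Lemma 3.3 neither diagonal of $L$ vanishes. Thus $L$ has at most one zero entry. By Lemma 2.3(2), the row sums either total at most 3 or both equal 2, and likewise for the column sums. So all nonzero entries of $L$ equal 1.

Suppose all four entries are 1. By Lemma 2.3(2), some vertex $A$ of $\Gamma_+$ at depth $n+1$ is univalent. Say it links $P$ and $P'$. Then $P'X\subset XAX=XP$. By Frobenius reciprocity $P'X$ shares two summands with $XQ$, so $XP$ does too. Then $\bar P$ and $\bar Q$ share a child, which gives a diamond.

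So exactly one pair $(P,P')$ is unlinked. Let $A$ link $(P,Q')$ and let $C$ link $(Q,P')$. Then
$$\rho^2=\frac{(t-a)(t-c)}{(1+a)(1+c)},\qquad xa\ge t-c,\qquad xc\ge t-a. \tag{3.2}$$
By Lemma 2.3(1), each inequality is either an equality or remains true with $x-1$ in place of $x$. We claim that
$$\rho\le\rho_0:=\frac{xt}{x+t+1}=\frac{\delta[n+2]}{\delta[n]+[n+1]}.$$
This is clear if $a,c\ge a_0:=t/(x+1)$. If, say, $a<a_0$, then
$$\rho^2\le\frac a{1+a}\cdot\frac{x(t-a)}{t+1-xa}.$$
Both factors increase with $a$, and their product at $a_0$ is $\rho_0^2$. This proves the claim. Note also that
$$(\delta-2)(x-1)<4(\sqrt5-2)<1. \tag{3.3}$$

*Case $n\ge5$.* Since $[n][n+2]=[n+1]^2-1$, the inequality $([n+1]-1)/[n]\le\rho_0$ says that $[n-1]-(\delta-2)[n+1]\le\delta$. But by (2.1) and (3.3), the left side is at least
$$[4]\big(1-(\delta-2)(\beta-\beta^{-1})\big)=\delta\big(\beta-(\delta-2)(x-1)(\beta-1)\big)>\delta.$$

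*Case $n=3$.* As $L$ is symmetric, $P'=\bar P$. Thus $xa\ge q>p$, so $AX$ is reducible. Then $\bar AA$ contains $1+f^{(2)}$, so $d(A)\ge\delta$ and $d(P)\ge([3]+\delta)/\delta$. On the other hand,
$$[4]/d(P)=1+\rho\ge([3]+[4]-1)/[3].$$
Together these give $x(\delta-1)\ge x+\delta-1$, contradicting (3.3).

*Case $n=4$.* Since $\sigma^4=1$, Equation (3.1) gives $\rho=([5]-1)/[4]$ or $\rho\ge\sqrt t$. The latter is impossible: $5(\sqrt t-1)<t+1$ for $t<4$, so $\rho_0<\sqrt t$. Hence $\rho^2=x(x-3)^2/\beta^2$. Put $a=(x-3)\alpha$, $c=(x-3)\gamma$ and $\theta=(x-1)/\beta>4/3$. Then (3.2) becomes
$$(x-4)\alpha\gamma+2(\alpha+\gamma)=1,\qquad x\alpha+\gamma\ge\theta,\qquad \alpha+x\gamma\ge\theta.$$
If both inequalities are equalities, then $\alpha=\gamma=\theta/(x+1)=1/(\delta+2)$. This gives $(x-1)^2=x(x-3)^2$, which Table A excludes.

Otherwise we may assume $5\alpha+\gamma>\theta$ and $\alpha+4\gamma>\theta$. Then $\frac12>\alpha+\gamma>\frac7{19}\theta>\frac{28}{57}$. It follows that $x>4.8$, $\alpha>1/5$ and $\gamma>1/4$. So the left side of the equation exceeds $\frac1{25}+\frac{56}{57}>1$, a contradiction. □

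### 3.3 The univalent case

**Proposition 3.5** *If $m=2$, then $\{\Gamma_+,\Gamma_-\}$ is $\{H_4,H'_4\}$, $\{H_8,H'_8\}$ or $\{AH,AH'\}$.*

**Proof** Passing to the dual if necessary, we may assume that the column of $P'$ in $L$ is zero. By Lemma 3.3, both $P$ and $Q$ are linked to $Q'$. So $L$ is not symmetric in any ordering, $n$ is even, and all four vertices are self-dual. Thus $P'$ is univalent, $p'=1$ and $q'=t$. We identify the odd vertices of the two graphs.

Let $e=d(Q)-d(P)\ge0$ and $\kappa=\sigma+\bar\sigma$. Equation (3.1) rearranges to
$$e^2=\frac{\kappa^2[n+1]^2}{4[n+1]^2-4+\kappa^2}\le1.$$
Since $\sigma^n=1$, we have the following restrictions.

- If $e=0$, then $4\mid n$.
- If $n=4$, then $e\in\{0,1\}$.
- If $n=6$, then $e=1$ or $e<0.51$.

Put $\varepsilon=q-p=e[2]/[n]$. For $n=4,6,8$, the ratio $[n]/[2]$ is $\beta$, $\beta^2-1$, $\beta^3-2\beta$ respectively.

Every vertex at depth $n+1$ is adjacent to $Q'$, so has weight at least $t/x$. If $P$ or $Q$ had two children, then $1+2t/x\le q=(t+1+\varepsilon)/2$. With $\varepsilon\le1/\beta$ and (2.1), this gives $\beta+2\le(\beta+1)(\beta-2)$, which is false. So $P$ has one child $A$ and $Q$ has one child $B$, where
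$$a+b=t-1,\qquad b-a=\varepsilon.$$

On $\Gamma_-$, the children of $A$ have total weight $xa-t$. This is less than $2a$, because $\beta a<3(t-1)/2<t$. So $A$ has at most one child there, and it is not adjacent to $B$. By (A1) with $E=P$, this child is self-dual. The count (A2) for $(A,B)$ is therefore 1. Thus $\Gamma_+$ has a unique vertex $F$ such that $F$ is adjacent to $A$ and $\bar F$ is adjacent to $B$.

*Step 1: $F$ is not adjacent to $B$.* Suppose it is. By (A1) with $E'=Q'$, the vertex $\bar F$ is adjacent to $A$, so $\bar F=F$ by uniqueness. Also by uniqueness, the dual of any other child of $A$ would be a child of $A$. The count (A2) for $(A,A)$ would then be at least 3 on $\Gamma_+$, and at most 2 on $\Gamma_-$. So $F$ is the only child of $A$.

Hence $f=(x-1)a-1\ge a+b$, that is, $(x-3)a\ge1+\varepsilon$. The other children of $B$ have total weight $(x-1)\varepsilon$. If $\varepsilon>0$, then $(x-1)\varepsilon\ge b>1/(x-3)$. So $\varepsilon>[2]/[6]$, which forces $n=4$ and $e=1$. Then $\varepsilon=1/\beta$ and $a=(x-1)(x-4)/(2\beta)$. The inequality $(x-3)a\ge1+\varepsilon$ becomes $(x-3)(x-4)\ge2$, which is false.

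So $\varepsilon=0$, and $F$ is the only vertex at depth $n+2$. In the fusion ring,
$$2F=(A+B)X-(P+Q)=f^{(n+2)}-f^{(n)}-f^{(n-2)}.$$
Since $P'$ is univalent, $\Gamma_-$ has an even null vector which is nonzero at $*$. The two graphs have the same spectral measure at $*$, so $\Gamma_+$ also has an even null vector. On this vector $f^{(2j)}$ acts by $(-1)^j$, so $F$ acts by $\pm1/2$. This is impossible for an integer matrix.

*Step 2: a dichotomy.* Now (A3) gives $d(F)d(Q')=d(A)d(B)$, that is, $f=xab/t$. On $\Gamma_+$, the children of $A$ other than $F$ therefore have total weight $a\,g(a)$, and the children of $B$ other than $\bar F$ have total weight $b\,g(b)$, where
$$g(z)=\frac{(1+z)(xz-t)}{zt}=\frac{x(1+z)}t-1-\frac1z.$$
The function $g$ is increasing, and $t<8/3$ gives $t^2+t<10$. Hence
$$g(a)\le g\Big(\frac{t-1}2\Big)<\frac{5(t+1)}{2t}-\frac{t+1}{t-1}<\frac54.$$
By Lemma 2.3(1), either $g(a)=0$, or $g(a)=1$ and $A$ has exactly one further child, which is univalent.

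*Step 3: $g(a)\ne1$.* Suppose $g(a)=1$. With $s=1+2a=t-\varepsilon$, this says
$$x(s^2-1)=4st. \tag{3.4}$$
If $\varepsilon=0$, then $x-4=x/t^2$. Since $t$ lies in the totally real field $\mathbb Q(x)$, all conjugates of the algebraic integer $x-4$ lie in $(0,1)$, which is impossible.

So $\varepsilon>0$, and (3.4) gives $x>4t^2/(t^2-1)$. This forces $x>4.8$, since $x\le4.8$ would give $t^2<6$ by (2.1).

If $e=1$, then $(t-s)^2=\Delta$, that is, $s^2-1=t(2s-\beta)$. With (3.4) this gives $s=x/2$ and $\varepsilon=(x^2-4x-4)/8<1/8$, so $n\ge8$. Thus in all cases either $n\ge8$, or $n=6$ and $e<0.51$. Using $\beta>2.8$ and $2.379<\nu^2<t<8/3$, we obtain
$$\varepsilon<0.075,\qquad a>0.65,\qquad 3b<t. \tag{3.5}$$

Since $0<xb-t<2b$, the vertex $B$ has exactly one child $G$ on $\Gamma_-$. It is self-dual by (A1). Since $g(b)-1=\varepsilon\big(x/t+1/(ab)\big)$ lies in $(0,1)$, the vertex $B$ has exactly one child $E\ne\bar F$ on $\Gamma_+$. This $E$ has a child $Z$, and $w(Z)\le b(g(b)-1)$.

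By the uniqueness of $F$, the vertex $\bar E$ is adjacent to $B$. So (A2) for $(Z,B)$ shows that $Z$ is adjacent to $G$. Therefore
$$\varepsilon\Big(\frac{xb}t+\frac1a\Big)\ge w(Z)\ge\frac{xb-t}x=\varepsilon+\frac{a^2}{1+2a},$$
where the last equality is (3.4). Subtract $\varepsilon$ from both ends. By (3.5), the left end is then less than $0.17$ and the right end is greater than $0.18$, a contradiction.

*Step 4: the graphs.* We now have $g(a)=0$, so $xa=t$, $\beta a=1+\varepsilon$ and $f=b$. Thus $A$ is univalent on $\Gamma_-$, and $\bar F$ is univalent. If $\varepsilon=0$, the graphs are $H_n$ and $H'_n$ with $4\mid n$, and Proposition 3.1 applies.

If $\varepsilon>0$, then $g(b)=\varepsilon(1+b)/(ab)$ is positive, and hence at least 1. This simplifies to
$$\varepsilon(\beta^2-1)\ge1. \tag{3.6}$$
So $n\in\{4,6\}$ and $e=1$. If $n=4$, then $xa=t$ gives $x=3+\sqrt3$. Then $d(P)=([5]-1)/2=(3+3\sqrt3)/2$, which is not an algebraic integer.

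If $n=6$, equality holds in (3.6), so $g(b)=1$ and $b=(x-1)\varepsilon$. Lemma 2.3(1) now determines the rest of both graphs. On $\Gamma_+$, the vertex $B$ has one more child, which is univalent. The vertex $F$ has a single child $Z$, of weight $b-a=\varepsilon$. The children of $Z$ have total weight $x\varepsilon-b=\varepsilon$, so there is just one, and it is univalent. On $\Gamma_-$, the vertex $B$ has a single child, of weight $x\varepsilon<2b$. Its only child is $Z$, which is univalent there. These are the graphs $AH$ and $AH'$. □

### 3.4 Quadruple points

Let $m=3$. By Lemma 2.3(2), each graph has a univalent vertex at depth $n$. We claim that the vertices can be ordered so that $L$ is diagonal and $d(P_i)=d(P'_i)$.

This is clear if every vertex at depth $n$ has at most one child, since linked vertices then have equal dimensions and the others have dimension $[n]/\delta$. Otherwise, after passing to the dual if necessary, some $P_i$ has at least two children. Lemma 2.3(2) and (2.1) then force $n=3$ and make the other two $P_j$ univalent. The ordering $P'_j=\bar P_j$ works, by Lemma 2.4(3).

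**Lemma 3.6** *For any such ordering, $M$ is not symmetric.*

**Proof** Suppose it is. The real and imaginary parts of $T$ are then commuting real symmetric matrices. So $v^\perp$ has a real orthonormal basis $y,z$ of eigenvectors of $T$, with eigenvalues $\lambda,\mu$ of modulus 1. For $i\ne j$,
$$\frac{M_{ij}}{v_iv_j}=\pm\frac1{[n]}-\lambda+(\mu-\lambda)\frac{z_iz_j}{v_iv_j}.$$
By Lemma 2.4(2), these three numbers have modulus $[n+1]/[n]>1+1/[n]$. So $\mu\ne\lambda$ and no $z_i$ vanishes. By symmetry, no $y_i$ vanishes.

The three numbers lie on both a line and a circle, so two of them coincide. This gives, say, $z_2/v_2=z_3/v_3$. Since $y=\pm v\times z$, we get $y_1=0$, a contradiction. □

**Lemma 3.7** *Both graphs equal $S(1,a,b,n-1)$ for some $a\le b\le n-1$, and*
$$\left|\frac1{[2]}-\frac1{[a+1]}-\frac1{[b+1]}\right|\le\frac1{[n]}. \tag{3.7}$$
*If $n$ is odd, then $a=b\ge2$.*

**Proof** Put $u_0=[n-1]/[n]$, $u_i=d(P_i)/[n]$ and $\gamma=\sqrt{1-[n]^{-2}}$. By Lemma 2.4,
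$$U=\begin{pmatrix}\mp1/[n]&\gamma v^{\mathsf T}\\ \gamma v&M\end{pmatrix}$$
is unitary, and $|U_{ij}|^2=u_iu_j$ for $i\ne j$. Since $\sum u_i=\delta$, we get $|U_{ii}|^2=1-\delta u_i+u_i^2$. Each $u_i$ is less than 1, because the weights at depth $n$ are less than $7/4$. Hence $u_i\le1/\nu$.

Suppose $Z$ is adjacent to $Y$ and $d(Z)\le d(Y)/\nu$. Then the other neighbors of $Z$ have total dimension at most $d(Z)/\nu<2d(Z)/\delta$, so there is at most one. By induction, both graphs are spiders.

A leg of length $l$ has $u_i=[l]/[l+1]$, so the two spiders agree and $d_i:=|U_{ii}|=1/[l+1]$. The tip of the leg has dimension $[n]/[l+1]\ge1$, so $l\le n-1$. If $n$ is odd, Lemmas 2.4(3) and 3.6 show that some $P_i$ is linked to $\bar P_j$ with $j\ne i$. This gives $a=b\ge2$.

It remains to prove (3.7). The nonzero antisymmetric matrix $M-M^{\mathsf T}$ kills $v$, so it is a multiple of the real matrix $y\mapsto v\times y$. Choose $\omega$ with $|\omega|=1$ such that $\omega(M-M^{\mathsf T})$ is purely imaginary. Since $|M_{ij}|=|M_{ji}|$, it follows that $\omega M$ is Hermitian off the diagonal. Hence
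$$\operatorname{diag}(1,\omega,\omega,\omega)\;U\;\operatorname{diag}(\bar\omega,1,1,1)=R+iS,$$
with $R$ Hermitian and $S$ real diagonal.

This matrix is unitary, so $R$ and $S$ commute. The off-diagonal entries of $R$ are nonzero, so $S$ is a scalar $s$. Then the eigenvalues of $R$ are $\pm\sqrt{1-s^2}$. Since $d_i<1/2$,
$$h_i:=|R_{ii}|=\sqrt{d_i^2-s^2}<\tfrac12\sqrt{1-s^2}.$$
Therefore $R$ has trace zero, and $\sum\pm h_i=0$.

Order the legs so that $h_1\ge h_2\ge h_3\ge h_0$. Whatever the signs are, $h_1\le h_2+h_3+h_0$ and $h_1-h_2\ge h_3-h_0$. The function $h\mapsto\sqrt{h^2+s^2}$ is increasing, subadditive and convex, so the $d_i$ satisfy the same two inequalities. This is (3.7). □

**Proposition 3.8** *If $m=3$, then both graphs are $S(1,2,2,2)$ or both are $S(1,1,3,3)$.*

**Proof** Since $\|S(1,3,3,3)\|^2=5$, we have $a\le2$. If $a=1$, then $n$ is even and (3.7) gives $b=n-1$, so Proposition 3.2 applies.

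Let $a=2$. If $n\ge6$, the graph contains $S(1,2,2,5)$, whose squared norm satisfies $z(z-4)^2=4$. Then $4.9<x<5$, and
$$0.447<\tfrac1{[2]}<0.452,\qquad 0.25<\tfrac1{[3]}<0.257,$$
$$\tfrac1{[4]}<0.156,\qquad\tfrac1{[5]}<0.098,\qquad\tfrac1{[6]}<0.061,\qquad\tfrac1{[8]}<0.025.$$
If $b\ge4$, then $n$ is even, so $n\ge6$ and (3.7) fails. If $b\in\{2,3\}$, then (3.7) fails for $n\ge8$.

For $b=3$, this leaves $n=4$ and $n=6$, which Table A excludes.

For $b=2$, the two legs of length 2 support an antisymmetric eigenvector with eigenvalue 1. By Corollary 2.6, some eigenvector with eigenvalue 1 is nonzero at $*$. A leg of length 2 forces it to vanish at $V$, and the initial path then gives $\sin(n\pi/3)=0$. So $n=3$ or $6$, and Table A excludes $n=6$. □

### 3.5 Proof of Theorems 1.1 and 1.2

**Proof of Theorem 1.2** Combine Lemma 2.3(3) with Propositions 3.2, 3.5 and 3.8. □

**Proof of Theorem 1.1** A translate of a vine is finite, so Theorem 1.2 applies. No two of the 38 vines are translates of one another [PT10, §2.2]. Thus each of the seven graphs arises only from the vine and the $j$ shown.

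The graph $S(1,1,3,3)$ is not a translate of any of the 38 vines. Indeed, the translation invariants $s$ and $K(\Gamma)$ listed in [PT10, Table A] agree on $S(1,1,3,3)$ and $S(1,2,2,2)$, since each is a tree whose only branch point is quadruple and has five vertices beyond it. Vine 4 is the only row with these values.

The seven graphs are realized in [AH99, Izu01, BMPS09]. □

## A Table of non-cyclotomic indices

The squared norm of a spider with legs $l_i$ is found from $\sum_i[l_i]/[l_i+1]=\delta$. Each cubic below has no rational root and has non-square discriminant. The quartic is irreducible mod 2, and its factorization mod 3 shows that its Galois group contains a 3-cycle. So in each case $\mathbb Q(x)$ is not Galois over $\mathbb Q$, contrary to Theorem 2.5.

| Case | Minimal polynomial of $x$ | Certificate |
|---|---|---|
| Proposition 3.2, $k=4$ | $x^3-8x^2+17x-8$ | discriminant 316 |
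| Proposition 3.4, $n=4$ | $x^3-7x^2+11x-1$ | discriminant 592 |
| $S(1,2,2,5)$ | $x^3-8x^2+16x-4$ | discriminant 592 |
| $S(1,2,3,3)$ | $x^3-7x^2+11x-4$ | discriminant 229 |
| $S(1,2,3,5)$ | $x^4-10x^3+32x^2-37x+11$ | $(x-1)(x^3-x+1)$ mod 3 |
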